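\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\cord}{\mathrm{COrd}}
\newcommand{\Cord}{\mathbf{COrd}}
\newcommand{\dnk}{\delta_{\mathrm{nK}}}
\newcommand{\Skip}{\mathrm{Skip}}
\newcommand{\Lower}{\mathrm{Lower}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lpo}{\mathrm{LPO}}
\newcommand{\CB}{\mathrm{C}_\Baire}
\newcommand{\UCB}{\mathrm{UC}_\Baire}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}
\newcommand{\name}[1]{\textsc{#1}}

\title{Computability on the countable ordinals\\ via a single recursion}
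\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauly characterized his representation of the countable ordinals by the computability of zero, successor, countable supremum and the listing of smaller ordinals. His proof constructs three algorithms by transfinite recursion. We give a proof that needs only one, and which allows the last of the four conditions to be weakened. It rests on the fact that a name of an ordinal already contains names of all smaller ordinals as subterms.

As applications, we obtain short proofs of the computability of binary minima, of uniform boundedness and of the computable Hausdorff--Kuratowski theorem. We also show that countable minima are not computable, and reprove without them Pauly's description of unique choice on Baire space as a transfinite iteration.
\end{abstract}

\section{Introduction}
\name{Cantor} generated the countable ordinals from below, by passing to successors and to limits of sequences. Later, \name{von Neumann} identified an ordinal with the collection of all smaller ones. The two descriptions lead to the same objects, but they make different demands on an algorithm: the first asks that we can build ordinals, the second that we can take them apart.

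Answering a question of \name{Brattka}, \name{Pauly} showed that exactly one computability structure on the countable ordinals meets both demands \cite[Theorem 7]{pauly}. This characterization is the main theorem of \cite{pauly}, and we shall give a simpler proof of it (Theorem \ref{theo:charac}). The original proof, the only one we know of, is already brief. It does, however, contain three separate effective transfinite recursions. One translates out of the standard representation, one lists the smaller ordinals, and one translates into the standard representation \cite[Propositions 3, 5 and 6]{pauly}. The first two follow the syntax of names, with three cases each.

We dispense with both recursions on syntax. The smaller ordinals need not be constructed, as they can be copied from the input (Proposition \ref{prop:subterms}). The third recursion then provides both translations, once it is stated with an arbitrary source and target (Lemma \ref{lem:recursion}).

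The equation behind Lemma \ref{lem:recursion} is thus the one in \cite[Proposition 6]{pauly}. Its general form is an effective instance of \name{Osius}' recursion scheme \cite{osius}, see also \cite{amm}. The use of the strict supremum as the only constructor of ordinals is familiar from constructive mathematics, where it appears in the work of \name{Martin-L\"of} \cite{martinlof} and more recently in \cite{cln,vandenberg}. Proposition \ref{prop:subterms} is a variant of the classical fact that the ranks of the nodes of a well-founded tree form an initial segment of the ordinals.

The proof of the characterization is complete before Subsection \ref{subsec:further}. In that subsection and in Section \ref{sec:hk}, the same two tools replace the evaluation trees, normal forms, $\leq$-certificates and nice relations used for further results of \cite{pauly}. Along the way we find that \cite[Propositions 29 and 31]{pauly} are false. As the theorem on iteration in \cite[Section 6]{pauly} was derived from them, we prove it directly in Section \ref{sec:iteration}. The version of Lusin's theorem in \cite{pauly} is not treated here.

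\subsection{Represented spaces}
We use the standard notions of computable analysis \cite{weihrauch}. A \emph{represented space} $\mathbf{X}$ is a set $X$ with a partial surjection $\delta_X :\subseteq \Baire \to X$, and $p$ is called a \emph{name} of $\delta_X(p)$. A \emph{realizer} of a (multi-valued) map sends each name of an input to a name of a correct output. A map is \emph{computable} if it has a computable realizer. A point of the function space $\mathcal{C}(\mathbf{X},\mathbf{Y})$ is given by a machine and an oracle that together compute a realizer $F$. We write $F[w]$ for the output produced within $|w|$ steps from the finite input $w$ alone.

A \emph{list} in $\mathbf{X}$ is a point of $\mathcal{C}(\N,\{\Skip\} \uplus \mathbf{X})$, and its \emph{entries} are its values other than $\Skip$. We may take its names to be the tuples $\langle r_0,r_1,\ldots\rangle$, where $r_i = 0q$ stands for $\Skip$ and $r_i = 1q$ for $\delta_X(q)$.

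Programs may call themselves, by \name{Kleene}'s recursion theorem \cite{rogers}: for every partial computable $\Psi :\subseteq \N \times \Baire \times \N \to \N$ there is an $e$ such that the $e$-th oracle machine computes $(p,n) \mapsto \Psi(e,p,n)$.

\subsection{Weihrauch reducibility}
The following is needed only for Corollary \ref{corr:borel} and Section \ref{sec:iteration}. We write $f \leqW g$ if there are computable $H$ and $K$ such that $p \mapsto K\langle p, GH(p)\rangle$ realizes $f$ whenever $G$ realizes $g$. The problem $\CB$ asks for an infinite branch of a given ill-founded tree $T \subseteq \N^*$, and $\UCB$ is its restriction to trees with exactly one infinite branch. Trees contain the empty word $\varepsilon$, and are given by their characteristic functions.

\section{The characterization of $\Cord$}

\begin{definition}[\cite{pauly}]
\label{def:cord}
The space $\Cord$ is the set $\cord$ of countable ordinals with the representation $\dnk$ inductively generated by
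\[
\dnk(0p) = 0, \qquad \dnk(1p) = \dnk(p)+1, \qquad \dnk(2\langle p_0,p_1,\ldots\rangle) = \sup_{i \in \N} \dnk(p_i).
\]
\end{definition}

\begin{definition}
The multi-valued map $\Lower$ sends $\alpha$ to any list whose entries are exactly the ordinals below $\alpha$. The \emph{strict supremum} $\sigma$ sends a list of ordinals to the least ordinal exceeding all its entries.
\end{definition}

A $\dnk$-name $p$ is a term, and we address its subterms by words. Let $p_\varepsilon = p$. If $p_u = 1q$, let $p_{u0} = q$, and if $p_u = 2\langle q_0,q_1,\ldots\rangle$, let $p_{ui} = q_i$. We call $u$ a \emph{position} of $p$ if $p_u$ is defined, and a \emph{successor position} if $p_u$ begins with $1$. By Definition \ref{def:cord}, the positions form a well-founded tree, and $\dnk(p_u)$ does not increase when $u$ is extended.

\begin{proposition}
\label{prop:subterms}
The ordinals below $\dnk(p)$ are exactly the $\dnk(p_{u0})$ for successor positions $u$ of $p$. In particular, $\Lower$ is computable on $\Cord$.
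\begin{proof}
At a successor position we have $\dnk(p_{u0}) < \dnk(p_u) \leq \dnk(p)$. Conversely, given $\beta < \dnk(p)$, take a maximal position $u$ with $\dnk(p_u) > \beta$. Then $p_u$ does not begin with $0$. Nor does it begin with $2$, as a supremum exceeds $\beta$ only if one of its arguments does. So $u$ is a successor position, and $\dnk(p_{u0}) \leq \beta < \dnk(p_{u0}) + 1$.

To compute $\Lower$, go through all words $u$. At most $|u|+1$ digits of $p$ determine whether $u$ is a successor position. If it is, copy $p_{u0}$, and otherwise write $\Skip$.
\end{proof}
\end{proposition}

The next lemma contains the one recursion we need. It does not refer to $\dnk$.

\begin{lemma}
\label{lem:recursion}
Let $\delta$ be a representation of $\cord$ for which $\sigma$ is computable. Let $\mathbf{X}$ be a represented space and $f : X \to \cord$ any function, extended by $f(\Skip) = \Skip$. Assume that from a name of $x \in \mathbf{X}$ we can compute some list $(x_i)_{i \in \N}$ in $\mathbf{X}$ with
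\[
f(x) = \sigma\big( (f(x_i))_{i \in \N} \big).
\]
Then $f : \mathbf{X} \to (\cord,\delta)$ is computable.
\begin{proof}
Let $L$ compute the lists, and let $S$ be a computable realizer of $\sigma$. On input $p$, our program $F$ runs $S$ on the tuple obtained from $L(p)$ by replacing each component $1q$ with $1F(q)$. Whenever $S$ asks for a digit of some $F(q)$, the program calls itself to obtain it.

We show by induction on $f(x)$ that $F$ maps every name $p$ of $x$ to a $\delta$-name of $f(x)$. Each $q$ above names an entry $x_i$, and $f(x_i) < f(x)$. Hence $F(q)$ is a $\delta$-name of $f(x_i)$. So all calls return, $S$ reads a name of $(f(x_i))_{i \in \N}$, and it writes a name of $f(x)$.
\end{proof}
\end{lemma}

The equivalence of (1) and (2) below is \cite[Theorem 7]{pauly}. Item (3) shows that it suffices to list a cofinal set of smaller ordinals.

\begin{theorem}
\label{theo:charac}
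For any representation $\delta$ of $\cord$, these conditions are equivalent:
\begin{enumerate}
\item $\id : (\cord,\delta) \to \Cord$ is a computable isomorphism.
\item The point $0$ and the maps $\mathord{+}1$, $\sup$ (of sequences) and $\Lower$ are computable with respect to $\delta$.
\item The map $\sigma$ and its multi-valued inverse are computable with respect to $\delta$.
\end{enumerate}
\begin{proof}
$(1) \Rightarrow (2)$: It suffices to consider $\delta = \dnk$. The first three operations are computed by writing $0^\N$, by prefixing $1$ and by prefixing $2$. The fourth is computable by Proposition \ref{prop:subterms}.

$(2) \Rightarrow (3)$: To compute $\sigma$, replace $\Skip$ by $0$ and each entry by its successor, then take the supremum. An inverse is provided by $\Lower$.

$(3) \Rightarrow (1)$: If $\gamma$ and $\gamma'$ both satisfy (3), then $\id : (\cord,\gamma) \to (\cord,\gamma')$ is computable, by Lemma \ref{lem:recursion} with $f = \id$. The preceding implications show that $\dnk$ satisfies (3). So we may apply this to $\delta$ and $\dnk$ in either order.
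\end{proof}
\end{theorem}

\subsection{Minima and upper bounds}
\label{subsec:further}
Other choices of $f$ in Lemma \ref{lem:recursion} give further computable operations. For the minimum, this amounts to the well-known double descent tree, cf.~\cite[Section V.6]{simpson} and \cite[Section 5]{goh}.

\begin{corollary}[{\cite[Theorem 30]{pauly}}]
$\min : \Cord \times \Cord \to \Cord$ is computable.
\begin{proof}
Given $(\alpha,\beta)$, use $\Lower$ to list the pairs $(\alpha',\beta')$ with $\alpha' < \alpha$ and $\beta' < \beta$. Their minima are exactly the ordinals below $\min\{\alpha,\beta\}$, so Lemma \ref{lem:recursion} applies.
\end{proof}
\end{corollary}

In \cite{pauly}, this result is deduced from a claim about countable minima. That claim \cite[Proposition 29]{pauly} fails, and so does its strengthening \cite[Proposition 31]{pauly}:

\begin{proposition}
\label{prop:nomin}
The map $(\alpha_n)_{n \in \N} \mapsto \max\{\omega, \min_n \alpha_n\} : \mathcal{C}(\N,\Cord) \to \Cord$ is not computable.
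\begin{proof}
By Proposition \ref{prop:subterms}, $\dnk(p) \geq k+1$ iff $\dnk(p_{u0}) \geq k$ for some successor position $u$. Thus $\dnk(p) \geq k$ is semidecidable in $p$ and $k \in \N$. Likewise, $\dnk(p) > \omega$ iff some successor position $u$ satisfies $\dnk(p_{u0}) \geq k$ for all $k \in \N$. This is a $\Sigma^0_3$ condition on names.

Take a $\Pi^0_4$ set $P \subseteq \N$ that is not $\Sigma^0_3$. There are uniformly c.e.~sets $W_{e,n,i}$ such that $e \in P$ iff for every $n$ some $W_{e,n,i}$ is infinite. The cardinality $|W_{e,n,i}| \leq \omega$ is uniformly computable in $\Cord$, as the supremum of its finite approximations. Hence so is $\alpha_{e,n} = \sup_i (|W_{e,n,i}| + 1)$. Now $e \in P$ iff $\max\{\omega,\min_n \alpha_{e,n}\} > \omega$, so computability of the map would make $P$ a $\Sigma^0_3$ set.
\end{proof}
\end{proposition}

\begin{corollary}
\label{corr:rank}
From an enumeration of a well-founded relation $\prec$ on $\N$ and from $n \in \N$, we can compute $\rank(n) = \sup\{\rank(m) + 1 \mid m \prec n\} \in \Cord$.
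\begin{proof}
Apply Lemma \ref{lem:recursion} to the space of pairs $(\prec,n)$, listing the $(\prec,m)$ with $m \prec n$.
\end{proof}
\end{corollary}

With ranks available, uniform boundedness follows by the classical argument of \name{Kunen} and \name{Martin} \cite[Section 31]{kechris}. The case $A = \Baire$ is \cite[Corollary 21]{pauly}.

\begin{theorem}
\label{theo:bound}
Given a tree $T$ with set of infinite branches $A$, and given $f \in \mathcal{C}(A,\Cord)$, we can compute some $\beta \in \Cord$ with $f(p) \leq \beta$ for all $p \in A$.
\begin{proof}
Let $F$ be the given realizer. Call $(w,u)$ \emph{visible} if $w \in T$ and $F[w]$ contains the digits showing that $u$ is a successor position. For visible pairs, let $(w',u') \prec (w,u)$ if $w'$ properly extends $w$ and $u'$ properly extends $u$. An infinite descending sequence would yield some $p \in A$ and an infinite chain of positions of $F(p)$. So $\prec$ is well-founded, and by Corollary \ref{corr:rank} we can compute the strict supremum $\beta$ of the ranks of all visible pairs.

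Fix $p \in A$ and let $r = F(p)$. For each successor position $u$ of $r$, the pair $(w,u)$ is visible for all sufficiently long prefixes $w$ of $p$. We claim that such visible pairs satisfy $\rank(w,u) \geq \dnk(r_{u0})$, and use induction on the right-hand side. Let $\gamma < \dnk(r_{u0})$. Proposition \ref{prop:subterms}, applied to $r_{u0}$, gives a successor position $u'$ of $r$ extending $u0$ with $\dnk(r_{u'0}) = \gamma$. For a long enough prefix $w'$ of $p$ we get $\rank(w,u) > \rank(w',u') \geq \gamma$, which proves the claim.

By the claim and Proposition \ref{prop:subterms}, every ordinal below $f(p)$ is below $\beta$.
\end{proof}
\end{theorem}

\begin{corollary}[{\cite[Theorem 34]{pauly}}]
\label{corr:borel}
Every $f : \Baire \to \Cord$ with $f \leqW \CB$ is bounded pointwise by a computable $g : \Baire \to \Cord$.
\begin{proof}
Let $H$ and $K$ witness the reduction. Then $H(p)$ names an ill-founded tree, and a realizer of $\CB$ may return any of its infinite branches. So $q \mapsto K\langle p,q\rangle$ realizes the constant function with value $f(p)$ on these branches. Let $g(p)$ be the bound computed in Theorem \ref{theo:bound}.
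\end{proof}
\end{corollary}

\section{The computable Hausdorff--Kuratowski theorem}
\label{sec:hk}
We recall two ways of allowing mindchanges in the names of a space $\mathbf{Y}$. A name in $\mathbf{Y}^\nabla$ contains finitely many zeros. It is decoded by taking its longest tail without zeros and subtracting $1$ from each digit. For a sequence of ordinals $(\alpha_i)$, a name in $\mathfrak{L}_{(\alpha_i)}\mathbf{Y}$ is a sequence whose odd digits $2k_0+1, 2k_1+1, \ldots$, in order of appearance, satisfy $\alpha_{k_0} > \alpha_{k_1} > \cdots$. It is decoded by halving its longest tail of even digits. A space is \emph{complete} if its representation is equivalent to a total one.

As in \cite[Subsection 5.2]{pauly}, we rank the mindchanges. Corollary \ref{corr:rank} lets us do so without an auxiliary representation of the ordinals.

\begin{theorem}[\cite{pauly}]
Let $\mathbf{X}$ be complete. From $f \in \mathcal{C}(\mathbf{X},\mathbf{Y}^\nabla)$ we can compute a sequence $(\alpha_i)$ in $\Cord$ and a name of $f$ in $\mathcal{C}(\mathbf{X},\mathfrak{L}_{(\alpha_i)}\mathbf{Y})$.
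\begin{proof}
We may assume that $\delta_X$, and hence the given realizer $F$, is total. Among the pairs $(w,n)$ with $F[w](n) = 0$, let $(w',n') \prec (w,n)$ if $w'$ properly extends $w$ and $n' > n$. An infinite descending sequence would yield some $p$ for which $F(p)$ has infinitely many zeros. So Corollary \ref{corr:rank} lets us compute $\alpha_{\langle w,n\rangle} = \rank(w,n)$, where all other pairs have rank $0$.

The new realizer $G$ works digit by digit. If $F(p)(n) = m+1$, let $G(p)(n) = 2m$. If $F(p)(n) = 0$, find a prefix $w$ of $p$ with $F[w](n) = 0$ that is longer than all prefixes chosen before, and let $G(p)(n) = 2\langle w,n\rangle + 1$. The chosen pairs descend in $\prec$, so their ordinals decrease. Moreover, $G(p)$ and $F(p)$ decode to the same sequence.
\end{proof}
\end{theorem}

\section{Iteration and unique choice}
\label{sec:iteration}
Let $(\Phi_n)_{n \in \N}$ be a standard enumeration of the partial computable functions on $\Baire$. We choose the pairing so that $\langle p,q\rangle$ begins with $p(0)$.

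\begin{definition}[{\cite[Section 6]{pauly}}]
\label{def:dagger}
For $f :\subseteq \Baire \to \Baire$, the partial function $f^\dag$ is inductively generated by:
\begin{enumerate}
\item $f^\dag\langle 0p,q\rangle = q$,
\item $f^\dag\langle 1p,nq\rangle = \langle f(\Phi_n(h)),h\rangle$, where $h = f^\dag\langle p,q\rangle$,
\item $f^\dag\langle 2\langle p_0,p_1,\ldots\rangle,\langle q_0,q_1,\ldots\rangle\rangle = \langle f^\dag\langle p_0,q_0\rangle, f^\dag\langle p_1,q_1\rangle,\ldots\rangle$.
\end{enumerate}
\end{definition}

Let $\lpo$ send $0^\N$ to $1^\N$ and all other sequences to $0^\N$, and let $\lim(p)(k) = \lim_{j \to \infty} p(\langle k,j\rangle)$. In the proof below, the classical separation argument for two trees (cf.~\cite{kechris}) takes the place of countable minima. The passage from unique choice to pairs of trees follows \cite[Section 3]{kmp}.

\begin{theorem}[\cite{pauly}]
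$\lpo^\dag \equivW \lim^\dag \equivW \UCB$.
\begin{proof}
Let $f$ be $\lpo$ or $\lim$. We first show $\UCB \leqW f^\dag$. In both cases there is an $n$ such that $f(\Phi_n\langle h_0,h_1,\ldots\rangle)$ is $1^\N$ if all $h_i$ begin with $0$, and is $0^\N$ otherwise. For a tree $S$ and a one-letter word $i \in S$, let $S_i = \{v \mid iv \in S\}$. For trees $S$ and $T$ that are not both ill-founded, we compute
\[
I(S,T) = \big\langle 1\,2\langle p_0,p_1,\ldots\rangle,\ n\langle q_0,q_1,\ldots\rangle\big\rangle,
\]
where $\langle p_i,q_i\rangle = I(T,S_i)$ if $i \in S$, and $p_i = q_i = 0^\N$ otherwise. This recursion is well-founded, since an infinite chain of calls would trace branches through both trees.

Let $b(S,T)$ be the first digit of $f^\dag(I(S,T))$. It is $1$ if $b(T,S_i) = 0$ for all $i \in S$, and $0$ otherwise. By induction along the calls, $b(S,T) = 0$ if $S$ is ill-founded, and $b(S,T) = 1$ if $T$ is. Indeed, in the first case some $S_i$ is ill-founded, so $b(T,S_i) = 1$. In the second case all $b(T,S_i)$ are $0$.

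Now let $R$ be a tree with a unique infinite branch $x$. For $k,m \in \N$, obtain $S$ from $R$ by removing the words $v$ with $|v| > k$ and $v(k) = m$, and $T$ by removing those with $|v| > k$ and $v(k) \neq m$. Exactly one of these trees is ill-founded, and $b(S,T) = 1$ iff $x(k) = m$. By clause (3), one application of $f^\dag$ answers these questions for all $k$ and $m$, which yields $x$.

For $f^\dag \leqW \UCB$, let $\langle p,q\rangle \in \dom(f^\dag)$. Unfolding Definition \ref{def:dagger} gives one equation for the intermediate result $h_u$ at each position $u$ of $p$. For all other words we require $h_u = 0^\N$. By induction over the positions, this system has exactly one solution $h = (h_u)_{u \in \N^*}$, and $h_\varepsilon = f^\dag\langle p,q\rangle$.

Being a solution is expressed by a fixed arithmetical formula in $p$, $q$ and $h$, which we write using $\neg$, $\wedge$ and $\exists$. We turn it into a closed condition in the usual way. Let a table $s$ record the truth value of each numerical instance of each subformula, and the least witness of each true existential one. For every $h$ exactly one table is correct. Correctness is $\Pi^0_1$, as atomic instances can be checked directly and all others against their immediate subformulas. So the pairs $\langle h,s\rangle$ where $s$ is correct and declares the whole formula true are the infinite branches of a tree computable from $\langle p,q\rangle$. There is exactly one such branch, and it contains $h_\varepsilon$.
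\end{proof}
\end{theorem}

\end{document}
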